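\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage{theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
{\theorembodyfont{\rmfamily}\newtheorem{example}[theorem]{Example}}
\newenvironment{proof}{\noindent\textit{Proof.}}
{\hfill\rule{4pt}{4pt}\par\medskip}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\mob}{mob}
\title{Lazard elimination and length distributions\\ of rational circular codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We characterize the length distributions of rational circular codes on $k$
letters. Sch\"utzenberger's inequalities suffice for an $\N$-rational sequence
whose Kraft sum is less than one. When the sum is one they do not suffice, and
we find the exact additional condition. The codes are obtained by finitely many
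Lazard eliminations of rational sets.
\end{abstract}
\tableofcontents

\section{Introduction}
A circular code cannot account for more primitive necklaces of a given length
than the alphabet does. This gives a family of inequalities on its length
distribution, which go back to Golomb and Gordon~\cite{GG}.
Sch\"utzenberger~\cite{Sch} proved that every sequence satisfying them is the
length distribution of a circular code (see also Scholtz~\cite{Scholtz}).
Bassino~\cite{Bassino} later extended this theorem to weighted alphabets and
studied the case of maximal codes.

The usual proof is a Lazard elimination. The words in excess are removed one at
a time, by increasing length. There are in general infinitely many steps, and
nothing forces the resulting code to be recognized by a finite automaton.

Finite-state versions of two related theorems are known. Bassino, B\'eal and
Perrin~\cite{BBP1} showed that every $\N$-rational sequence satisfying Kraft's
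inequality is the length distribution of a rational prefix code. B\'eal and
Perrin~\cite{BP} characterized the length distributions of rational languages on
$k$ letters. The survey~\cite{BBP2} presents this circle of questions. To our
knowledge, the corresponding problem for circular codes has remained open.

We solve it here (Theorem~\ref{theoremMain}). Besides $\N$-rationality and
Sch\"utzenberger's inequalities there is exactly one more condition: the number
of words of length $n$ with no conjugate in the submonoid generated by the code
must grow like the number of closed paths in a finite graph. This condition is
automatic when Kraft's inequality is strict (Corollary~\ref{corollaryStrict}),
but not in general. For instance, $4(n-1)3^n$ is the length distribution of a
circular code on $9$ letters, and of no rational one
(Example~\ref{exampleNine}).

Our starting point is the article of Perrin and Reutenauer~\cite{PR} on
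Eastman's comma-free codes. They show that these codes come from a Lazard
elimination whose order does not respect length. In Eastman's construction an
infinite family of words, the dips of even length, is absorbed in a single step.
We use the same freedom. The words in excess are eliminated by increasing length
only up to a large bound, and all the remaining ones are replaced by finitely
many rational families, each eliminated at once. The main difficulty is to prove
that the generating series required of these families have nonnegative
coefficients.

Section~\ref{sectionCodes} contains the definitions and the statement of the
theorem. In Section~\ref{sectionElimination} we describe the elimination of a
rational set. In Section~\ref{sectionNecessity} we prove that the new condition
is necessary, and in Section~\ref{sectionSimple} we use it to split the
necklaces in excess into finitely many families. The positivity statements are
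proved in Section~\ref{sectionPositivity}, and the codes are built in
Section~\ref{sectionConstruction}. The last section gives two consequences and
the counterexample.

\section{Circular codes}\label{sectionCodes}
We refer to~\cite{BPR} for codes and to~\cite{BR} for rational series.
Throughout, $A$ is an alphabet with $k\ge1$ letters.

\subsection{Length distributions}
A code $X\subset A^+$ is \emph{circular} if, for all $x,y\in A^*$,
\begin{equation}
xy,\ yx\in X^*\ \Rightarrow\ x,y\in X^*.\label{eqCircular}
\end{equation}
The \emph{series} of a set $X\subset A^+$ is $u=\sum_{n\ge1}u_nz^n$, where $u_n$
is the number of words of length $n$ in $X$. We identify it with the length
distribution $(u_n)$. The coefficient of $z^n$ in a series $F$ is always written
$F_n$, and inequalities between series or sequences are meant termwise.

For a sequence of integers $e=(e_n)_{n\ge1}$, put
\[
\hat e_n=\sum_{j\mid n}je_j,\qquad
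\zeta(e)=\prod_{n\ge1}(1-z^n)^{-e_n}=\exp\sum_{n\ge1}\hat e_n\frac{z^n}{n}.
\]
Every series in $1+z\Z[[z]]$ is $\zeta(e)$ for a unique $e$. For
$u\in z\N[[z]]$, define $\ell_n(u)$ by $1/(1-u)=\prod(1-z^n)^{-\ell_n(u)}$, and
put $p_n(u)=\sum_{j\mid n}j\ell_j(u)$. Then $\ell_n(u)$ is the number of
primitive necklaces of degree $n$ on a graded alphabet with series $u$. If $u$
is the series of a circular code $X$, then $p_n(u)$ is the number of words of
length $n$ having a conjugate in $X^*$ \cite[Section 7.3]{BPR}.

The \emph{defect} of $u$ is the sequence $e$ such that
\[
\zeta(e)=\frac{1-u}{1-kz}.
\]
Thus $e_n=\ell_n(kz)-\ell_n(u)$ and $\hat e_n=k^n-p_n(u)$. The following is
\cite[Theorem 7.3.7]{BPR}.

\begin{theorem}[Sch\"utzenberger]\label{theoremSch}
A series $u\in z\N[[z]]$ is the series of a circular code on $A$ if and only if
its defect is nonnegative.
\end{theorem}

\subsection{Rational codes}
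A series $F$ is \emph{$\N$-rational} if $F_n=iM^nt$ for a square matrix $M$, a
row $i$ and a column $t$ with entries in $\N$. The $\N$-rational series without
constant term are the series of the rational sets of nonempty words on finite
alphabets. We use two known results. For the first, see~\cite{Soittola} and
\cite[Chapter 8]{BR}.

\begin{theorem}[Berstel, Soittola]\label{theoremSoittola}
A rational series with coefficients in $\N$ is $\N$-rational if and only if
there is an integer $D\ge1$ such that, on each residue class modulo $D$, its
coefficients are ultimately zero or have the form $P(n)\rho^n+O(\sigma^n)$,
with $P$ a nonzero polynomial and $0\le\sigma<\rho$.
\end{theorem}
Here $D$ can be replaced by any of its multiples. The second result is
from~\cite{BLS}.

\begin{theorem}[B\'eal, Lombardy, Sakarovitch]\label{theoremBLS}
If two rational languages have the same number of words of each length, then
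some letter-to-letter rational function maps one bijectively onto the other.
\end{theorem}

We can now state our result.

\begin{theorem}\label{theoremMain}
Let $u\in z\N[[z]]$ and let $e$ be its defect. The following are equivalent.
\begin{enumerate}
\item[(i)] $u$ is the series of a rational circular code on $A$.
\item[(ii)] $u$ is the series of a rational circular prefix code on $A$.
\item[(iii)] $u$ is $\N$-rational, $e\ge0$, and there are a number $\theta<1$
and a finite family of pairs $(d_i,\lambda_i)$, with $d_i\ge1$ an integer and
$\lambda_i\ge1$ a real number, such that as $n\to\infty$
\begin{equation}
k^n-p_n(u)=\bigl(1+O(\theta^n)\bigr)\sum_{i\,:\,d_i\mid n}d_i\lambda_i^n.
\label{eqGrowth}
\end{equation}
\end{enumerate}
\end{theorem}
The family may be empty and may contain repetitions. When the sum
in~\eqref{eqGrowth} is empty, the left side is required to be zero.

\section{Elimination}\label{sectionElimination}
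To \emph{eliminate} a subset $B$ of a code $Z$ is to replace $Z$ by
$B^*(Z\setminus B)$. We need a variant in which a part $W$ of $B$ is retained.
The usual operation is the case $W=\emptyset$.

\begin{lemma}\label{lemmaElimination}
Let $Z$ be a rational circular prefix code and let $W\subset B\subset Z$ be
rational sets. Denote by $f,b,w$ the series of $Z,B,W$, and put
$C=Z\setminus B$. Then
\[
X=W\cup C\cup(B\setminus W)B^*C
\]
is a rational circular prefix code, and its series $f'$ satisfies
\[
1-f'=\frac{(1-f)(1-w)}{1-b}.
\]
\end{lemma}
\begin{proof}
The set $X$ is rational. It is a prefix code on the alphabet $Z$, and hence on
$A$. The formula follows from $f'=w+(f-b)(1-w)/(1-b)$.

Since $B^*C=W^*(X\setminus W)$, we have $X^*=(B^*C)^*W^*$. Thus a word on the
alphabet $Z$ is in $X^*$ exactly when its longest suffix in $B^*$ belongs to
$W^*$. Suppose that $xy,yx\in X^*$. Then $x,y\in Z^*$, because $Z$ is circular.
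On the alphabet $Z$, the longest suffix of $x$ in $B^*$ is a suffix of the
longest suffix of $yx$ in $B^*$. Hence it is in $W^*$, and $x\in X^*$. In the
same way $y\in X^*$.
\end{proof}

\begin{example}
Let $Z=a^*b$, let $B=(a^3)^*a^2b$ and let $W=\{a^2b\}$. The code $X$ has series
\[
z^3+\frac{(z+z^2)(1-z^3)}{1-2z^3}.
\]
It has exactly one word whose length is a multiple of $3$, although it has
exponentially many words in the two other residue classes.
\end{example}

\begin{lemma}\label{lemmaSubset}
Let $Z\subset A^+$ be a rational set with series $f$. If $b$ and $f-b$ are
$\N$-rational, then $Z$ has a rational subset with series $b$.
\end{lemma}
\begin{proof}
Take rational languages $L_1,L_2$ on disjoint alphabets, with series $b$ and
$f-b$. Theorem~\ref{theoremBLS} gives a length-preserving rational bijection from
$L_1\cup L_2$ onto $Z$. The image of $L_1$ is the required subset.
\end{proof}

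Fix now a target series $u\in z\N[[z]]$. The \emph{excess} of a code $Z$ with
series $f$ is the sequence $e$ such that $\zeta(e)=(1-u)/(1-f)$. The excess of
$A$ is the defect of $u$, and our goal is a code with excess zero. Eliminating a
subset with series $b$ subtracts $\ell_n(b)$ from $e_n$.

The next lemma is the step which is iterated in the proof of
Theorem~\ref{theoremSch}. We call it \emph{clearing up to $N$}.

\begin{lemma}\label{lemmaClearing}
Let $Z$ be a rational circular prefix code with series $f$ and excess $e\ge0$,
and let $N\ge1$. There is a rational circular prefix code whose excess is $0$
for $n<N$ and $e_n$ for $n\ge N$, and whose series $f'$ has the following
properties.
\begin{enumerate}
\item[(a)] $f'_n=u_n$ for $n<N$, $f'_N=u_N+e_N$, and $f'_n\ge f_n$ for $n\ge N$.
\item[(b)] If $m<N$ and $e_m\ge1$, then $f'_n\ge f_{n-jm}$ whenever $j\ge0$ and
$n-jm\ge N$.
\item[(c)] If $m<N$ and $e_m\ge2$, then $f'_n\ge1$ for each multiple $n\ge N$ of
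$m$.
\end{enumerate}
\end{lemma}
\begin{proof}
If the excess vanishes below $m$, then $f_n=u_n$ for $n<m$ and $f_m=u_m+e_m$. So
if $e_m>0$ we can eliminate a word of length $m$. This lowers $e_m$ by one and
replaces $f$ by $(f-z^m)/(1-z^m)$. We repeat this until the excess vanishes below
$N$. No coefficient of index at least $N$ decreases in the process, which gives
(a). Properties (b) and (c) follow by applying the formula $(f-z^m)/(1-z^m)$ to
the first elimination of a word of length $m$.
\end{proof}

\section{Words without a conjugate in $X^*$}\label{sectionNecessity}
We prove here that (i) implies (iii). Only~\eqref{eqGrowth} needs a proof. We
sort periodic words according to Green's relations, as is done in the study of
cyclic languages~\cite{BR90,BCR}. The facts on finite monoids used below can be
found in~\cite{Pin}.

Let $\varphi$ be a morphism from $A^*$ onto a finite monoid. For $x\in A^+$, let
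$\iota(x)$ be the idempotent power of $\varphi(x)$. For a $\mathcal J$-class $J$,
let $N_J(n)$ be the number of $x\in A^n$ with $\iota(x)\in J$.

\begin{lemma}\label{lemmaGreen}
If $N_J$ is not identically zero, there are $d\ge1$, $\lambda\ge1$ and
$\theta<1$ such that $N_J(n)=0$ when $d\nmid n$, and
$N_J(n)=(1+O(\theta^n))\,d\lambda^n$ when $d\mid n$.
\end{lemma}
\begin{proof}
Consider the graph whose vertices are the $\mathcal L$-classes contained in $J$,
with an edge labelled $a$ from the class of $s$ to the class of $s\varphi(a)$
whenever $s\varphi(a)\in J$. It is well defined because $\mathcal L$ is a right
congruence. A word $x$ labels a path from the class of $s$ if and only if
$s\varphi(x)\in J$, and this path is unique. The graph is strongly connected,
since any two $\mathcal L$-classes of $J$ meet a common $\mathcal R$-class. A
path whose label $x$ satisfies $\varphi(x)\in J$ ends at the class of
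$\varphi(x)$.

If $\iota(x)\in J$, then $\iota(x)\varphi(x)=\varphi(x)\iota(x)$ is
$\mathcal L$-equivalent to $\iota(x)$. So $x$ labels a closed path at the class
of $\iota(x)$. It labels no other closed path, as one sees by considering a power
of $x$ with image $\iota(x)$. Conversely, suppose that $x$ labels a closed path
and that some power of $x$ has a factor in $\varphi^{-1}(J)$. Then $\iota(x)$ is
both above and below $J$ in the $\mathcal J$-order, so $\iota(x)\in J$.

Fix a nonempty path $\pi$ with label in $\varphi^{-1}(J)$. We have shown that
$N_J(n)$ is at most the number of closed paths of length $n$, and at least the
number of those having a power which contains $\pi$. Let $d$ be the period of the
graph and $\lambda$ its spectral radius. If $\lambda=1$, the graph is a cycle and
both numbers equal $d$ when $d\mid n$. If $\lambda>1$, there are
$(1+O(\theta^n))d\lambda^n$ closed paths of length $n$ when $d\mid n$, by the
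Perron--Frobenius theorem. Those whose powers avoid $\pi$ are periodic points of
a proper subshift, which has smaller entropy \cite[Corollary 4.4.9]{LM}. They
form an exponentially small proportion. In both cases there is no closed path of
length $n$ when $d\nmid n$.
\end{proof}

\begin{proposition}\label{propositionNecessity}
The series of a rational circular code satisfies~\eqref{eqGrowth}.
\end{proposition}
\begin{proof}
Let $X$ be the code and let $L$ be the set of words having a conjugate in $X^*$.
It is rational and closed under conjugacy. By~\eqref{eqCircular}, $x^j\in X^*$
with $j\ge1$ implies $x\in X^*$. Hence $x^j\in L$ if and only if $x\in L$.

Choose $\varphi$ recognizing $L$. A nonempty word $x$ is in $L$ if and only if
$\iota(x)\in\varphi(L)$. Two $\mathcal J$-equivalent idempotents have the form
$st$ and $ts$, so both or neither are in $\varphi(L)$. Therefore $k^n-p_n(u)$,
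which counts the words of length $n$ outside $L$, is the sum of $N_J(n)$ over a
fixed set of classes $J$. We conclude by Lemma~\ref{lemmaGreen}.
\end{proof}

\section{Simple sequences}\label{sectionSimple}
Let $d\ge1$ and $\lambda>1$. A sequence $c$ of nonnegative integers is
\emph{simple of type $(d,\lambda)$} if $\zeta(c)$ is a rational function,
$c_n=0$ when $d\nmid n$, and
\[
\hat c_n=d\lambda^n+O(\rho^n)\qquad(d\mid n)
\]
for some $\rho<\lambda$. Then $c_n\sim d\lambda^n/n$ on the multiples of $d$, by
M\"obius inversion. Moreover $(1-\lambda^dz^d)\zeta(c)$ has neither zero nor pole
in a disc of radius larger than $1/\lambda$. The sequence $(c_{dn})$ is simple of
type $(1,\lambda^d)$, so that statements about type $(1,\lambda)$ apply to any
type after the substitution of $z^d$ for $z$.

A sequence is \emph{admissible} if it has the form $e^0+e^1+\cdots+e^r$, where
$e^0\ge0$ has finite support and $e^1,\ldots,e^r$ are simple. We show in this
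section that (iii) makes the defect admissible.

Let $\mathcal W$ be the group of the sequences $\hat e$ such that $e$ has integer
terms and $\zeta(e)$ is rational. By Fatou's lemma, these are the sequences
\[
q_n=\sum_\alpha m(\alpha)\alpha^n,
\]
where $\alpha$ ranges over a finite set of nonzero algebraic integers, the
\emph{roots} of $q$, and the integers $m(\alpha)$ are invariant under algebraic
conjugation. The bracket $[\,\cdot\,]$ is $1$ or $0$ according as the condition
inside holds or not. If $q\in\mathcal W$, then $t[t\mid n]q_n$ is in $\mathcal W$
for every $t\ge1$: each root is replaced by its products with the $t$-th roots of
unity.

The following lemma is in the spirit of the theorem of R\'edei and de Bruijn on
vanishing sums of roots of unity~\cite{deBruijn}.

\begin{lemma}\label{lemmaSupport}
Suppose that $q\in\mathcal W$ vanishes at every $n$ divisible by none of
$d_1,\ldots,d_r$. Then $q=q^1+\cdots+q^r$, where $q^i\in\mathcal W$ is supported
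on the multiples of $d_i$, and each root of $q^i$ is a root of $q$ multiplied by
a root of unity.
\end{lemma}
\begin{proof}
Let $D$ be the least common multiple of the $d_i$. We may assume $D>1$. Let $p$
be a prime factor of $D$ and let $D_p$ be the largest divisor of $D$ prime to
$p$. For $g\mid D_p$, and with $\mob$ the M\"obius function, the sequence
\[
D_p[\gcd(n,D_p)=g]\,q_n=\sum_{g\mid t\mid D_p}\mob(t/g)\,\frac{D_p}{t}\,
t[t\mid n]\,q_n
\]
is in $\mathcal W$. If it is nonzero at $n$, then $n$ is divisible by some $d_i$
whose part prime to $p$ divides $g$. Among the $d_i$ whose part prime to $p$
divides $g$, choose one containing the least power of $p$. It divides every such
$n$. Summing over $g$, we get a decomposition of the required kind for $D_pq$.
The numbers $D_p$ have greatest common divisor $1$, so $q$ is an integer
combination of the sequences $D_pq$.
\end{proof}

\begin{proposition}\label{propositionAdmissible}
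If $u$ satisfies (iii), its defect $e$ is admissible.
\end{proposition}
\begin{proof}
The sequence $q=\hat e$ is in $\mathcal W$. We discard each pair
$(d_i,\lambda_i)$ for which there is a $j$ with $d_j\mid d_i$ and
$\lambda_j>\lambda_i$. This preserves~\eqref{eqGrowth}, with a larger $\theta<1$.
Let $D$ be a common multiple of the $d_i$.

For any sequence of $\mathcal W$, its terms of index $a+Dt$ can be written
\begin{equation}
\sum_\beta C(\beta)\beta^t,\qquad
C(\beta)=\sum_{\alpha^D=\beta}m(\alpha)\alpha^a.\label{eqClass}
\end{equation}
We have $C(\sigma\beta)=\sigma C(\beta)$ for every automorphism $\sigma$ of the
field of algebraic numbers. Recall also that an exponential sum in $t$ which is
$O(R^t)$ has no nonzero term with $|\beta|>R$.

Apply this to $q$ with $a=d_i$. On this class,
$q_n=C_i\lambda_i^n+O(\rho^n)$ with $C_i$ a positive integer and
$\rho<\lambda_i$. Put $\gamma_i=\lambda_i^{d_i}$ and $\beta_i=\lambda_i^D$. Then
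$C(\beta_i)=C_i\gamma_i$, and every other $\beta$ with $C(\beta)\ne0$ has modulus
less than $\beta_i$. So $\gamma_i$ is an algebraic integer. If
$\sigma\beta_i=\beta_i$, then $\sigma\gamma_i=\gamma_i$. Otherwise
$|\sigma\beta_i|<\beta_i$, and thus $|\sigma\gamma_i|<\gamma_i$. Hence the
sequence
\[
q^i_n=d_i[d_i\mid n]\sum_{\gamma\text{ conjugate to }\gamma_i}\gamma^{n/d_i}
\]
is in $\mathcal W$, and equals $(1+O(\theta^n))d_i\lambda_i^n$ on the multiples of
$d_i$, after enlarging $\theta<1$ again.

Put $q'=q-\sum_iq^i$, and let $\rho(n)$ be the largest $\lambda_i$ with
$d_i\mid n$, or $0$ if there is none. Then $q'_n=O((\theta\rho(n))^n)$. The
\emph{house} of an algebraic number is the largest modulus of its conjugates.
Grouping the roots of $q'$ by their house $h\ge1$, we write $q'$ as a finite sum
of sequences $q'^{\,h}\in\mathcal W$. Consider~\eqref{eqClass} for $q'$ on a class
where $\rho(n)\le h$. We have $C(\beta)=0$ if $|\beta|\ge h^D$, and therefore, by
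conjugation, if $\beta$ has house $h^D$. So $q'^{\,h}$ vanishes on this class.

Thus $q'^{\,h}$ is supported on the multiples of the $d_i$ with $\lambda_i>h$. We
split it by Lemma~\ref{lemmaSupport} and add each piece, which is $O(h^n)$, to the
corresponding $q^i$. We obtain $q=\sum_i\hat c^{\,i}$, where $c^i$ is a sequence
of integers supported on the multiples of $d_i$ and $\zeta(c^i)$ is rational. If
$\lambda_i=1$, then $c^i_n=[n=d_i]$. If $\lambda_i>1$, then
$\hat c^{\,i}_n=d_i\lambda_i^n+O(\rho^n)$ on the multiples of $d_i$, with
$\rho<\lambda_i$, so that $c^i_n\ge0$ for large $n$. For $N$ large, the sequences
$[n\ge N]c^i_n$ with $\lambda_i>1$ are therefore simple, and $e$ is their sum plus
$[n<N]e_n$.
\end{proof}

\section{Positivity}\label{sectionPositivity}
To remove from the excess all the terms $c_n$ with $n\ge N$ of a simple sequence,
one would like to eliminate a set with series $1-\prod_{n\ge N}(1-z^n)^{c_n}$.
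This series may have negative coefficients. We show that the obstruction
disappears once a simple sequence of slightly smaller growth has been subtracted
from $c$. Auxiliary dominant roots play a similar role in the realization of
spectra by nonnegative matrices~\cite{BH}.

\begin{lemma}\label{lemmaAuxiliary}
Let $c$ be simple of type $(1,\lambda)$. Let $m<m'<2m$ be coprime integers and
put
\[
b=Mz^m+z^{m'},\qquad M=\lfloor\lambda^m/(8m)\rfloor,\qquad o_n=\ell_n(b).
\]
If $m$ is large, then $o$ is simple of type $(1,\mu)$ with $\mu<\lambda$,
$o\le c$, and $o_n=0$ for $n<m$. Moreover $\mu\to\lambda$ as $m\to\infty$.
\end{lemma}
\begin{proof}
Let $1/\mu$ be the positive root of $1-b$. It is a simple root, and the other
roots have larger modulus since $m,m'$ are coprime. So $o$ is simple of type
$(1,\mu)$. At the point $(4m)^{1/m}/\lambda$, each of the two terms of $b$ is at
most $1/2$ for large $m$. Hence $M\le\mu^m\le\lambda^m/(4m)$, and
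$\mu\to\lambda$.

The coefficient of $z^n$ in $1/(1-b)$ is at most $\mu^n$, by induction. Since
$\sum\hat o_nz^n=zb'/(1-b)$, we get $no_n\le\hat o_n\le m'\mu^n$. For $n\ge m$ this
gives $o_n\le\lambda^n/(2n)\le c_n$. For $n<m$ we have $o_n=0$.
\end{proof}

\begin{proposition}\label{propositionPositivity}
Let $c$ and $o$ be simple of types $(1,\lambda)$ and $(1,\mu)$, with $o\le c$ and
$\mu<\lambda$. Put
\[
G=\prod_{n\ge N}(1-z^n)^{c_n-o_n},\qquad g=1-G.
\]
Each of the following holds if $\mu$ is close enough to $\lambda$, in terms of $c$
and of the series $w$ or $y$, and if $N$ is then large enough.
\begin{enumerate}
\item[(a)] The series $g$ is $\N$-rational and $g_n\le2\lambda^n$.
\item[(b)] If $w$ is $\N$-rational, has radius of convergence larger than
$1/\lambda$, and $w(1/\lambda)<1$, then $(1-w)g$ is $\N$-rational.
\item[(c)] If $y$ is $\N$-rational and $y_n=a\lambda^n+O(\rho^n)$ with $a>0$ and
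$\rho<\lambda$, then $yG$ is $\N$-rational.
\item[(d)] If $y$ is $\N$-rational and
$y_n=an^{s-1}\lambda^n+O(n^{s-2}\lambda^n)$ with $a>0$ and $s\ge2$, then $yG$ is
$\N$-rational.
\end{enumerate}
\end{proposition}
\begin{proof}
The series $G$ is rational with integer coefficients. We compare it with an
explicit series $\Gamma$. All constants below are independent of $N$.

\paragraph{The comparison.} For $\mu$ close to $\lambda$, there is a number
$\theta$ with $\sqrt\lambda\le\theta<\mu$ and
$\hat c_n-\hat o_n=\lambda^n-\mu^n+O(\theta^n)$. The proper divisors of $n$
contribute $O(\lambda^{n/2})$ to this quantity. Hence
\[
\sum_{j\mid n,\ j\ge N}j(c_j-o_j)=\lambda^n-\mu^n+O(\theta^n)\qquad(n\ge N).
\]
It follows that $G=\Gamma E$, where
\[
\Gamma=\exp\Bigl(-\sum_{n\ge N}(\lambda^n-\mu^n)\frac{z^n}{n}\Bigr),\qquad
E=\exp\Bigl(\sum_{n\ge N}O(\theta^n)\frac{z^n}{n}\Bigr).
\]
Put $\|F\|=\sum|F_n|\mu^{-n}$. This norm is submultiplicative, so
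$\|E-1\|\to0$ as $N\to\infty$. We shall use the following remark. If
$Y_n\ge\mu Y_{n-1}$ and $|F_n|\le Y_n$ for all $n$, then for every series $R$
\begin{equation}
|(FR)_n|\le\|R\|\,Y_n.\label{eqNorm}
\end{equation}

\paragraph{The series $\Gamma$.} We have $\Gamma=(1-\lambda z)K$, with
\[
K=\frac{h}{1-\mu z},\qquad
h=\exp\sum_{n<N}(\lambda^n-\mu^n)\frac{z^n}{n}.
\]
Since $h$ is entire, $(1-\mu z)G$ is analytic in the disc $|z|<1/\theta$.

We claim that $\eta_n=h_n/\lambda^n$ is nonincreasing. As
$h\equiv(1-\mu z)/(1-\lambda z)$ modulo $z^N$, we have $\eta_0=1$ and
$\eta_n=1-\mu/\lambda$ for $0<n<N$. For $n\ge N-1$, differentiation gives
\[
n\eta_n=\sum_{j=1}^{N-1}\bigl(1-(\mu/\lambda)^j\bigr)\eta_{n-j}.
\]
This is a recurrence of the type satisfied by Dickman's function. Its
coefficients are positive, so by induction $n\eta_n\le(n-1)\eta_{n-1}$ for
$n\ge N$. The claim follows.

Put $\gamma=1-\Gamma$. Then $\gamma_n=0$ for $n<N$ and
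$\gamma_N=(\lambda^N-\mu^N)/N$. The coefficient of $z^n$ in $(1-\mu z)\gamma$ is
$\lambda h_{n-1}-h_n\ge0$ for $n\ge N$. Thus
\begin{equation}
\gamma_n\ge\mu\gamma_{n-1}\ge0,\qquad
\inf_{n\ge N}\gamma_n\mu^{-n}\to\infty\quad(N\to\infty).\label{eqGamma}
\end{equation}
Next, $K_n=\lambda^n$ for $n<N$, and $K_n\ge\mu K_{n-1}$ because $h\ge0$. From
$\gamma_n=\lambda K_{n-1}-K_n$ we get $K_n\le\lambda^n$, $\gamma_n\le\lambda^n$,
and
\begin{equation}
\gamma_n\le(\lambda/\mu-1)K_n.\label{eqK}
\end{equation}

\paragraph{Proof of (a) and (b).} Take $\mu$ so close to $\lambda$ that $w$
converges beyond $1/\mu$ and $\|w\|<1$. We have
\[
(1-w)g=\gamma+\gamma\bigl((1-w)E-1\bigr)-(1-w)(E-1).
\]
The coefficients of index $n<N$ are zero. By~\eqref{eqNorm} and~\eqref{eqGamma},
the coefficient of index $n\ge N$ differs from $\gamma_n$ by at most
$(\|w\|+o(1))\gamma_n$, uniformly in $n$ as $N\to\infty$. For large $N$ it is
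therefore at least $\mu^n$. The only possible pole of $(1-w)g$ in
$|z|\le1/\mu$ is a simple pole at $1/\mu$, and the lower bound shows that it is
present. Theorem~\ref{theoremSoittola} gives (b). Taking $w=0$ gives (a), with
$g_n\le2\gamma_n\le2\lambda^n$.

\paragraph{Proof of (c) and (d).} In each case we find a sequence $Y$ with
$Y_n\ge\mu Y_{n-1}>0$, and constants $C,C'>0$, such that for large $N$
\begin{equation}
|(y\Gamma)_n|\le CY_n\quad(n\ge0),\qquad (y\Gamma)_n\ge C'Y_n\quad(n\ge N).
\label{eqY}
\end{equation}
Then~\eqref{eqNorm}, applied to $y\Gamma(E-1)$, gives $(yG)_n\ge C'Y_n/2$ for
$n\ge N$ and $N$ large. For $n<N$ we have $(yG)_n=y_n\ge0$.

In case (c), write $y=a/(1-\lambda z)+R$. Take $\mu$ so close to $\lambda$ that
$R$ converges beyond $1/\mu$ and $\|R\|(\lambda/\mu-1)\le a/4$. We have
$y\Gamma=aK+R-R\gamma$. By~\eqref{eqNorm} and~\eqref{eqK},
$|(R\gamma)_n|\le aK_n/4$. Moreover $|R_n|\le\|R\|\mu^n$, while $K_n\ge\mu^n$ for
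all $n$ and $K_n\ge(\lambda/\mu)^{N-1}\mu^n$ for $n\ge N$. So~\eqref{eqY} holds
with $Y=K$. As in (b), the series $yG$ has a simple pole at $1/\mu$ and no other
pole in $|z|\le1/\mu$, and it is $\N$-rational.

In case (d), put $\delta_i=\gamma_i\lambda^{-i}$. These numbers are nonnegative
and vanish for $i<N$. Their sum is $1$ because $\Gamma(1/\lambda)=0$, and
\[
\sum_ii\delta_i=K(1/\lambda)\le\frac{3N}{1-\mu/\lambda}.
\]
Put $x_n=y_n\lambda^{-n}$ for $n\ge0$, and $x_n=0$ for $n<0$. Then
\[
(y\Gamma)_n\lambda^{-n}=\sum_{i\ge N}\delta_i(x_n-x_{n-i}).
\]
The hypothesis on $y$ gives $|x_n-x_{n-i}|=O(i(n+1)^{s-2})$ for all $n\ge0$ and
$i\ge1$. For $N$ large and $n,i\ge N$, it also gives
$x_n-x_{n-i}\ge aNn^{s-2}/2$. Indeed, this follows from
$n^{s-1}-(n-i)^{s-1}\ge in^{s-2}$ if $i\le n$, and from $x_n\sim an^{s-1}$ if
$i>n$. So~\eqref{eqY} holds with $Y_n=N(n+1)^{s-2}\lambda^n$.

The poles of $yG$ in $|z|\le1/\lambda$ are poles of $y$. By
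Theorem~\ref{theoremSoittola}, they are products of $1/\lambda$ by roots of unity.
On the residue classes of a suitable modulus we therefore have
$(yG)_n=P(n)\lambda^n+O(\sigma^n)$ with $\sigma<\lambda$. The lower bound shows
that $P\ne0$ on each class. Hence $yG$ is $\N$-rational.
\end{proof}

\section{Construction of the codes}\label{sectionConstruction}
In this section $u$ is $\N$-rational without constant term, and its defect
$e=e^0+e^1+\cdots+e^r$ is admissible, with $e^i$ of type $(d_i,\lambda_i)$. When
$r\ge1$, we let $\lambda$ be the largest $\lambda_i$. We call $e^i$
\emph{dominant} if $\lambda_i=\lambda$, and we denote by $s$ the number of
dominant terms and by $d$ the greatest common divisor of the corresponding $d_i$.
For a series $F$, let $F^{(j)}$ be the sum of its terms of degree congruent to $j$
modulo $d$.

\subsection{Residue classes}
Proposition~\ref{propositionPositivity} requires information on the growth of $u$
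in each residue class. We obtain it from the fact that clearing always produces a
series with nonnegative coefficients.

\begin{lemma}\label{lemmaClasses}
Let $r\ge1$. For each $j$ with $0\le j<d$, one of the following holds.
\begin{enumerate}
\item[(a)] There is $a>0$ such that $u_n=an^{s-1}\lambda^n+R_n$ for
$n\equiv j\bmod d$, where $R_n=O(n^{s-2}\lambda^n)$ if $s\ge2$, and
$R_n=O(\rho^n)$ with $\rho<\lambda$ if $s=1$.
\item[(b)] $j\ne0$ and $u^{(j)}=0$.
\item[(c)] $j=0$, $s=1$, the series $u^{(0)}$ has radius of convergence larger
than $1/\lambda$, and $u^{(0)}(1/\lambda)<1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\xi=1/\lambda$. Let $c$ be the sum of the dominant terms, and put
$v=(kz-1)\zeta(e-c)$. This series converges beyond $\xi$. Since $\zeta(c)$ is a
series in $z^d$, we have
\begin{equation}
u^{(j)}-[j=0]=v^{(j)}\zeta(c).\label{eqSection}
\end{equation}
In the disc $|z|\le\xi$, the poles of $\zeta(c)$ are the points $\omega\xi$ with
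$\omega^d=1$, which have order $s$, and possibly other points of modulus $\xi$,
which have smaller order. If $v^{(j)}(\xi)\ne0$, we obtain the estimate of (a)
with $a\ne0$, and $a>0$ because $u\ge0$.

Suppose that $v^{(j)}(\xi)=0$. Let $f_N$ be the series of the code obtained from
$A$ by clearing up to $N$; in this proof the subscript $N$ indexes series. Define
$v_N$ and $\zeta_N$ as $v$ and $\zeta(c)$, keeping only the factors of the
products with $n<N$. Then
\[
f_N^{(j)}-[j=0]=v_N^{(j)}\zeta_N.
\]
On a disc of radius larger than $\xi$, the function $v_N$ converges to $v$ at an
exponential rate. The same holds for $v_N^{(j)}$ and for its derivative at $\xi$.
Since $c_n\xi^n=O(1/n)$, the numbers $\zeta_N(\xi)$ and $\zeta_N'(\xi)$ are
bounded by a power of $N$. Hence $f_N^{(j)}(\xi)\to[j=0]$. Now $f_N\ge0$, and
$f_N$ agrees with $u$ below degree $N$. Therefore $u^{(j)}(\xi)\le[j=0]$. For
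$j\ne0$ this is (b).

Let $j=0$. If $\xi$ were a multiple zero of $v^{(0)}$, the derivative of
$f_N^{(0)}$ at $\xi$ would tend to $0$. This is impossible, because $\xi$ times
this derivative is at least $f_N^{(0)}(\xi)$, which tends to $1$. So the zero is
simple. By~\eqref{eqSection}, $u^{(0)}-1$ has a pole of order $s-1$ at $\xi$ if
$s\ge2$, and a finite nonzero value there if $s=1$. Since $u^{(0)}(\xi)\le1$, we
have $s=1$ and $u^{(0)}(\xi)<1$. By Pringsheim's theorem the radius of convergence
exceeds $\xi$, which is (c).
\end{proof}

\subsection{One dominant term}
We first show that the auxiliary sequence of Lemma~\ref{lemmaAuxiliary} can be
removed from the excess by eliminating finite sets. This also provides a large
supply of long words.

\begin{lemma}\label{lemmaSupply}
Let $c$ be simple of type $(t,\kappa)$ and let $\nu<\kappa$. Let $Z$ be a rational
circular prefix code, with series $f$ and excess $e'\ge0$, such that
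$e'_n\ge c_n$ for large $n$. Then there are a simple sequence $o\le c$ of type
$(t,\mu)$ with $\nu<\mu<\kappa$, and a rational circular prefix code with series
$f'$, such that the following hold.
\begin{enumerate}
\item[(a)] The new excess is nonnegative, and equals $e'_n-o_n$ for large $n$.
\item[(b)] $f'_n\ge f_n$ for large $n$.
\item[(c)] For some $a>0$, $f'_n\ge a\mu^n$ for all large multiples $n$ of $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a multiple $j$ of $t$ with $e'_j\ge2$. Let $m$ be a large prime, and let $tm'$
be the least multiple of $j$ larger than $tm$. Then $m<m'<2m$, and $m,m'$ are
coprime. Lemma~\ref{lemmaAuxiliary}, in the variable $z^t$, provides
$b=Mz^{tm}+z^{tm'}$ and the sequence $o$.

Clear up to $tm$. By Lemma~\ref{lemmaClearing}, the resulting code has at least
$c_{tm}\ge M+1$ words of length $tm$, and a word of length $tm'$. We can thus
eliminate a finite subset with series $b$. This subtracts $o$ from the excess,
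which stays nonnegative since $o\le c$ and $o$ vanishes below $tm$. Property (b)
is clear. A word of length $tm$ has been spared, so $f'\ge z^{tm}/(1-b)$, which
gives (c).
\end{proof}

\begin{proposition}\label{propositionOne}
If $s=1$, then $u$ is the series of a rational circular prefix code on $A$.
\end{proposition}
\begin{proof}
Let $e^1$ be the dominant term, so that $d=d_1$, and put $w=u^{(0)}$. By
Lemma~\ref{lemmaClasses}, the series $w$, in the variable $z^d$, satisfies the
hypothesis of (b) or of (c) in Proposition~\ref{propositionPositivity}. We
transform the code $A$ in three steps. At each moment $Z$ is the current code and
$f$ is its series.

\paragraph{Step 1.} Apply Lemma~\ref{lemmaSupply} with $c=e^1$. We obtain a
sequence $o^1$ of type $(d,\mu)$. We take $\mu$ larger than
$\lambda_2,\ldots,\lambda_r$, and close enough to $\lambda$ for
Proposition~\ref{propositionPositivity} to apply to $e^1$ and $w$. The excess is
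now $e^1-o^1+e^2+\cdots+e^r$ for large $n$, and for some $a>0$
\begin{equation}
f_n\ge a\mu^n\quad\text{for all large multiples $n$ of $d$.}\label{eqSupply}
\end{equation}

\paragraph{Step 2.} We remove $e^2,\ldots,e^r$ in turn, keeping the excess
nonnegative and preserving~\eqref{eqSupply}, possibly with a smaller $a$. To remove
$e^i$, first apply Lemma~\ref{lemmaSupply} with $c=e^i$. This gives a sequence
$o^i$, which we choose so that Proposition~\ref{propositionPositivity}(a) applies
to $e^i$ and $o^i$.

Next choose $m\equiv d_i\bmod dd_i$ at which the excess is positive, and clear up
to $m+1$. Every multiple $n$ of $d_i$ is congruent modulo $d$ to $jm$ for some $j$
with $0\le j<d$. By Lemma~\ref{lemmaClearing}(b) and~\eqref{eqSupply}, there are
now $a'>0$ and $n_0$ such that $f_n\ge a'\mu^n$ for all multiples $n\ge n_0$ of
$d_i$.

Let $N\ge n_0$ be a large multiple of $d_i$, and clear up to $N$. This preserves
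the last inequality for $n\ge N$. The series
\[
g=1-\prod_{n\ge N}(1-z^n)^{e^i_n-o^i_n}
\]
is $\N$-rational, is supported on the multiples $n\ge N$ of $d_i$, and satisfies
$g_n\le2\lambda_i^n$. Since $\lambda_i<\mu$, we have $g\le f$ when $N$ is large.
Apply Theorem~\ref{theoremSoittola} to $f$, with a modulus divisible by $d_i$. On
each class where $g$ is not zero, $f$ grows at least like $\mu^n$, so subtracting
$g$ changes only the error term. Hence $f-g$ is $\N$-rational.

By Lemma~\ref{lemmaSubset}, $Z$ has a rational subset with series $g$, and we
eliminate it. This removes from the excess all that remained of $e^i$. The new
series is at least $f-g$, so~\eqref{eqSupply} still holds.

\paragraph{Step 3.} The excess is now $e^1-o^1$ for large $n$. Clear up to a large
multiple $N$ of $d$. Then
\[
1-f=(1-u)G,\qquad G=1-g=\prod_{n\ge N}(1-z^n)^{e^1_n-o^1_n}.
\]
Let $Z_0$ be the set of words of $Z$ whose length is a multiple of $d$. It is
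rational. Since $G$ is a series in $z^d$, the series of $Z_0$ satisfies
$1-f^{(0)}=(1-w)G$, that is
\[
f^{(0)}=g+wG=w+(1-w)g.
\]

In case (a) of Lemma~\ref{lemmaClasses}, both $g$ and $wG$ are $\N$-rational by
Proposition~\ref{propositionPositivity}. So $Z_0$ has a rational subset with
series $g$. Eliminating it from $Z$ gives a code whose series $f'$ satisfies
$1-f'=(1-f)/G=1-u$.

In case (c) of Lemma~\ref{lemmaClasses}, both $w$ and $(1-w)g$ are $\N$-rational.
So $Z_0$ has a rational subset $W$ with series $w$. Lemma~\ref{lemmaElimination},
with this $W$ and $B=Z_0$, gives a code whose series satisfies
\[
1-f'=\frac{(1-f)(1-w)}{1-f^{(0)}}=\frac{1-f}{G}=1-u.
\]
In both cases the code is rational, circular and prefix.
\end{proof}

\subsection{The general case}
\begin{proposition}\label{propositionSufficiency}
Every $\N$-rational series without constant term whose defect is admissible is the
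series of a rational circular prefix code on $A$.
\end{proposition}
\begin{proof}
If $r=0$, it is enough to clear up to a large $N$. Otherwise we use induction on
$s$, the case $s=1$ being Proposition~\ref{propositionOne}.

Let $s\ge2$ and let $e^1$ be dominant. Write $u=\sum_{0\le j<d_1}z^jy^j(z^{d_1})$.
The series $y^j$ are $\N$-rational. Since $d\mid d_1$, Lemma~\ref{lemmaClasses}
shows that each of them is zero or satisfies the hypothesis of
Proposition~\ref{propositionPositivity}(d), with $\lambda^{d_1}$ in place of
$\lambda$. By Lemma~\ref{lemmaAuxiliary} and
Proposition~\ref{propositionPositivity}, we can choose a simple sequence
$o\le e^1$ of type $(d_1,\mu)$ with $\mu<\lambda$, and an integer $N$, such that
for
\[
G=1-g=\prod_{n\ge N}(1-z^n)^{e^1_n-o_n}
\]
both $g$ and $uG$ are $\N$-rational.

Put $\tilde u=g+uG$, so that $1-\tilde u=(1-u)G$. This series is $\N$-rational.
Its defect is obtained from $e$ by replacing $e^1$ with the sum of $o$ and of the
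finite nonnegative sequence $[n<N](e^1_n-o_n)$. It is admissible, with $s-1$
dominant terms. By induction, $\tilde u$ is the series of a rational circular
prefix code. By Lemma~\ref{lemmaSubset} this code has a rational subset with series
$g$, and its elimination gives a code with series $u$.
\end{proof}

This completes the proof of Theorem~\ref{theoremMain}. Indeed, (ii) trivially
implies (i). Theorem~\ref{theoremSch} and Proposition~\ref{propositionNecessity}
show that (i) implies (iii). Propositions~\ref{propositionAdmissible}
and~\ref{propositionSufficiency} show that (iii) implies (ii).

\section{Kraft's inequality}\label{sectionKraft}
The series $u$ of a code on $k$ letters satisfies $u(1/k)\le1$, and a rational code
is maximal exactly when equality holds~\cite{BPR}. For codes which are not maximal,
Sch\"utzenberger's theorem has a finite-state version with no new condition.

\begin{corollary}\label{corollaryStrict}
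Let $u$ be an $\N$-rational series without constant term such that $u(1/k)<1$. If
$u$ is the series of a circular code on $A$, it is the series of a rational circular
prefix code on $A$.
\end{corollary}
\begin{proof}
The defect is nonnegative by Theorem~\ref{theoremSch}. Since $u$ is rational and
$u\ge0$, the function $1-u$ has neither zero nor pole in a disc of radius larger
than $1/k$. Hence $p_n(u)=O(\rho^n)$ with $\rho<k$, and~\eqref{eqGrowth} holds with
the single pair $(1,k)$.
\end{proof}

Since maximality can be read on the series, the equivalence of (i) and (ii) has the
following consequence.

\begin{corollary}
Every rational circular code which is a maximal code has the same length
distribution as a rational circular code which is a maximal prefix code.
\end{corollary}

We end by showing that the hypothesis $u(1/k)<1$ cannot be dropped from
Corollary~\ref{corollaryStrict}.

\begin{example}\label{exampleNine}
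Let $k=9$ and $u_n=4(n-1)3^n$. The series $u=36z^2/(1-3z)^2$ is $\N$-rational, and
\[
1-u=\frac{(1-9z)(1+3z)}{(1-3z)^2}.
\]
Its defect therefore satisfies $\hat e_n=2\cdot3^n-(-3)^n$. This is $3^{n+1}$ for
odd $n$ and $3^n$ for even $n$. We have $e_1=9$ and $e_2=0$, and for $n\ge3$
\[
ne_n\ge3^n-\sum_{1\le j\le n/2}3^{j+1}\ge3^n-\tfrac92\,3^{n/2}>0.
\]
By Theorem~\ref{theoremSch}, there is a circular code on $9$ letters with this
length distribution.

Suppose that~\eqref{eqGrowth} holds. Taking $n$ congruent to $1$ modulo $2$ and
modulo all the $d_i$, we find that the pair $(1,3)$ occurs three times in the
family. But then $\hat e_n\ge(3-o(1))3^n$ for every $n$, which is false for even
$n$. Hence no circular code on $9$ letters with this length distribution is
rational.
\end{example}

\end{document}
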